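\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\capB}{\overline{\mathbf{B}}}
\newcommand{\ds}{\bar d}
\newcommand{\dd}{\,\mathrm{d}}

\title{An Elementary Proof of the Stability of Convex Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of H.~Stufflebeam's theorem that a compact surface with Gaussian curvature at least $1$, boundary curvature at least $c>0$, and almost maximal boundary length is Gromov-Hausdorff close to a spherical cap. The proof uses only the variation formulas for length and the comparison theorems of Sturm and Toponogov. It needs no compactness argument, and it bounds the distance to the cap by $19\sqrt{\varepsilon/c}$, where $\varepsilon$ is the relative deficit in length.
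\end{abstract}

\maketitle

\section{Introduction}

A sharp geometric inequality raises two further questions: which spaces give equality, and whether a space that almost gives equality must be near one of them. This paper concerns the second question for the boundary length of a positively curved surface.

Surfaces are smooth, compact and connected, with nonempty boundary. We write $K$ for the Gaussian curvature, $\kappa$ for the geodesic curvature of the boundary, $L$ for the length of the boundary, and $d_{GH}$ for the Gromov-Hausdorff distance. We prove the main theorem of H.~Stufflebeam's paper \cite{St} in the following explicit form.

\begin{thm}[Stability of the Cap, with a Rate]\label{main}
Let $c>0$, and let $\capB$ be a closed geodesic disk of radius $\cot^{-1}(c)$ in the unit sphere $\Sph$. Let $M$ be a surface with $K\geqslant 1$ and $\kappa\geqslant c$, and define $\varepsilon$ by $L=2\pi(1-\varepsilon)/\sqrt{1+c^2}$. Then $\varepsilon\geqslant 0$ and
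\[
d_{GH}(M,\capB)\leqslant 19\sqrt{\varepsilon/c}.
\]
In particular, for every $\delta>0$, if $L\geqslant 2\pi(1-\varepsilon_0)/\sqrt{1+c^2}$ with $\varepsilon_0=c\delta^2/400$, then $d_{GH}(M,\capB)<\delta$.
\end{thm}

The last sentence, with an unspecified $\varepsilon_0(c,\delta)$, is \cite[Theorem 1.1]{St}. The underlying inequality and its equality case are due to F.~Hang and X.~Wang, who extended V.~Toponogov's bound \cite{To} on the length of a simple closed geodesic.

\begin{thm}[F.~Hang and X.~Wang \cite{HW}]\label{HW}
A surface with $K\geqslant 1$ and $\kappa\geqslant c\geqslant 0$ has $L\leqslant 2\pi/\sqrt{1+c^2}$, with equality only for the spherical cap of radius $\cot^{-1}(c)$.
\end{thm}

We do not use Theorem \ref{HW}; for $c>0$ it is a consequence of Theorem \ref{main}. For $c=0$ stability fails, as explained in \cite{St}.

We know of two earlier routes to the qualitative statement. The proof in \cite{St} uniformizes $M$ and studies a sequence of conformal factors. It uses the Brezis-Merle estimate, Carath\'eodory's convergence theorem, K.~Drach's inradius estimate \cite{Dr}, and Perelman's stability theorem. Alternatively, one can combine the radius bound of J.~Ge and R.~Li \cite{GL} and of K.~Grove and P.~Petersen \cite{GP2} with the almost rigidity theorem of Q.~Deng and V.~Kapovitch \cite{DK}. This second route works in every dimension. It rests on the gradient exponential map and on a Lipschitz-volume rigidity theorem for boundaries of Alexandrov spaces. Both routes argue by compactness and give no rate.

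Our proof works on the given surface throughout, and derives everything from Toponogov's hinge comparison and its analogue for the distance to the boundary. Polar coordinates at an incenter show that almost maximal length forces almost maximal area. Polar coordinates at an \emph{arbitrary} point give a map from $M$ into $\capB$ which does not decrease distances. Comparing two of these maps shows that any shortcut in $M$ costs a definite amount of area.

\subsection{A Comment on Notation}
We fix $c>0$ and put $R=\cot^{-1}(c)\in(0,\pi/2)$, so that $\sin R=1/\sqrt{1+c^2}$. The center of $\capB$ is $o$. Distances in $M$ and in $\Sph$ are denoted by $d$ and $\ds$. Since $\capB$ is convex, $\ds$ is also its intrinsic distance. We write $|S|$ for the area (two-dimensional Hausdorff measure) of a set $S$; thus $|\capB|=2\pi(1-\cos R)$. Geodesics have unit speed.

\section{Preliminaries}

\subsection{Our Setup and the Two Hinge Comparisons}

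From now on $M$ satisfies $K\geqslant1$ and $\kappa\geqslant c$. Because the boundary is strictly convex, any two points of $M$ are joined by a minimizing geodesic, and a geodesic can meet $\partial M$ only at its endpoints, where it is transverse. Toponogov's theorem holds for convex boundary just as for closed manifolds; see \cite[\S\S2--3]{BGP}.

\begin{thm}[Toponogov's Hinge Comparison]\label{top}
If two minimizing geodesics of $M$ start at the same point, then the distance between their other endpoints is at most the corresponding distance for two geodesics in $\Sph$ with the same lengths and the same angle.
\end{thm}

Define
\[
h=R-d(\,\cdot\,,\partial M).
\]
On the cap itself, $h$ is the distance to $o$. A \emph{foot direction} at an interior point $q$ is the initial vector of a shortest path from $q$ to $\partial M$. At a boundary point, the foot direction is the outward unit normal. The next lemma is a hinge comparison in which $h$ stands in for the distance to a center. It is known, even for Alexandrov spaces \cite{AB}, and we include the smooth proof.

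\begin{lem}\label{hinge}
We have $0\leqslant h\leqslant R$, and every geodesic of $M$ is shorter than $\pi$. If a geodesic of length $\ell$ from $q$ to $x$ starts at angle $\theta$ to a foot direction at $q$, then
\begin{equation}\label{H}
\cos h(x)\leqslant \cos h(q)\cos \ell-\sin h(q)\sin \ell\cos\theta .
\end{equation}
\end{lem}

\begin{proof}
We may assume $\kappa>c$, since the general case follows by applying this one to $c'<c$ and letting $c'\nearrow c$.

Let $z$ be an interior point with $h_0=h(z)\geqslant0$. Let $\tau\colon[h_0,R]\to M$ be a shortest path from $z$ to $\partial M$, with parallel unit normal $n$. The index form of the field $(\sin t)n$, including its boundary term, is
\[
I=\int_{h_0}^R(\cos^2t-K\sin^2t)\dd t-\kappa\sin^2R<-\sin h_0\cos h_0,
\]
because $c\sin^2R=\sin R\cos R$. If $h_0=0$, then the field vanishes at $z$, and $I<0$ contradicts the minimality of $\tau$. Hence $h$ has no zero. Since $h=R$ on $\partial M$, it is positive.

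Now let $\sigma\colon[0,\ell]\to M$ be the given geodesic, and put $y=\cos(h\circ\sigma)>0$. Take $z=\sigma(t_0)$ with $0<t_0<\ell$, and let $\beta$ be the angle between $\sigma$ and $\tau$ at $z$. Vary $\tau$ through curves from $\sigma(t_0+s)$ to $\partial M$, so that the normal part of the variation field is $\pm(\sin\beta/\sin h_0)(\sin t)n$. The lengths $\Lambda(s)$ of these curves satisfy
\[
\Lambda'(0)=-\cos\beta,\qquad \Lambda''(0)=\frac{\sin^2\beta}{\sin^2h_0}\,I\leqslant-\sin^2\beta\cot h_0 .
\]
The function $Y(s)=\cos(R-\Lambda(s))$ touches $y(t_0+s)$ from above at $s=0$, and
\[
Y''(0)=\Lambda''(0)\sin h_0-\Lambda'(0)^2\cos h_0\leqslant-\cos h_0=-Y(0).
\]
So $y''+y\leqslant0$ in the barrier sense. Thus $y$ is concave, and the inequality also holds in the sense of distributions. If $\ell\leqslant\pi$, it follows that $y'(t)\sin(\ell-t)+y(t)\cos(\ell-t)$ is nonincreasing, whence
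\[
y(\ell)\leqslant y(0)\cos\ell+y'(0^+)\sin\ell .
\]
The first variation formula gives $y'(0^+)\leqslant-\sin h(q)\cos\theta$, which proves \eqref{H} for $\ell\leqslant\pi$. For $\ell=\pi$ the left side of \eqref{H} would be positive and the right side negative. So no geodesic reaches length $\pi$.
\end{proof}

\subsection{Outline of the Proof}

Put $\eta=\min h\in[0,R)$, so that the inradius of $M$ is $R-\eta$. The length deficit $\varepsilon$ bounds $\eta$ (Proposition \ref{inradius}). Together, $\varepsilon$ and $\eta$ bound the area deficit $|\capB|-|M|$ (Proposition \ref{area}). The area deficit bounds $d_{GH}(M,\capB)$ (Proposition \ref{GH}).

\subsection{A Remark on the Sources of the Argument}

Passing from length to inradius to area follows \cite{St}, whose Section 3.4 also excludes shortcuts by comparing areas of balls. Proposition \ref{inradius} is Drach's inequality \cite{Dr}. His proof uses Alexandrov's embedding theorem and Blaschke's rolling theorem, whereas ours is a direct computation. Applying \eqref{H} at an incenter, as in \eqref{out} below, is how Ge and Li \cite{GL} bound the radius. The estimate \eqref{angle} is in the spirit of the angle comparison of A.~Borisenko and K.~Drach \cite{BD}. Mapping to the model space by polar coordinates and measuring complements of balls is a technique of Grove and Petersen \cite{GP1}, and Proposition \ref{GH} is a quantitative relative of Lipschitz-volume rigidity \cite{Li}. What we add is the direct derivation in Sections \ref{sec:inradius} and \ref{sec:area}, and the use of a second base point in Section \ref{sec:GH}, which replaces all passage to a limit space.

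\section{Stability of Convex Disks}

\subsection{Controlling the Inradius}\label{sec:inradius}

The goal of this section is the following estimate.

\begin{prop}\label{inradius}
$L\leqslant 4\sin R\,\arccos(c\tan\eta)$.
\end{prop}

Fix a point $p$ with $h(p)=\eta$. Let $S_p$ be the circle of unit vectors at $p$, and let $\Xi\subset S_p$ be the closed set of foot directions. For $v\in S_p$, let $\theta(v)$ be the angular distance from $v$ to $\Xi$. Then $\theta(v)\leqslant\pi/2$, since otherwise the distance to $\partial M$ would increase in the direction $v$.

By Lemma \ref{hinge}, the geodesic with initial vector $v$ reaches $\partial M$ at some time $\ell(v)\in[R-\eta,\pi)$. It arrives at a point $e(v)$, making an angle $\alpha(v)<\pi/2$ with the outward normal. By transversality, $\ell$ and $e$ are smooth.

Let $V\subset S_p$ be the closed set of directions whose geodesics minimize all the way to $e(v)$. Then $e(V)=\partial M$. Write the metric in polar coordinates at $p$ as $\mathrm{d}t^2+J(t,v)^2\mathrm{d}v^2$. For $v\in V$, Sturm comparison shows that $J(t,v)/\sin t$ is nonincreasing on $(0,\ell(v)]$, with limit $1$ at $t=0$. The component of $e'(v)$ normal to the geodesic has length $J(\ell(v),v)$. Therefore
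\begin{equation}\label{polar}
L\leqslant\int_V|e'(v)|\dd v,\qquad\quad |e'|\cos\alpha=J(\ell,v)\leqslant\sin\ell\quad\text{on }V.
\end{equation}

\begin{proof}[Proof of Proposition \ref{inradius}]
Apply \eqref{H} to the geodesic from $p$ to $e(v)$, and then to its reverse:
\begin{align}
\cos R&\leqslant\cos\eta\cos\ell-\sin\eta\sin\ell\cos\theta,\label{out}\\
\cos\eta&\leqslant\cos R\cos\ell+\sin R\sin\ell\cos\alpha.\label{back}
\end{align}
Since $\cos\theta\geqslant0$, the first inequality forces $\ell<\pi/2$. Rearranged, the two read
\begin{align*}
0&\leqslant\sin\eta\sin\ell\cos\theta\leqslant\cos\eta\cos\ell-\cos R,\\
0&\leqslant\cos\eta-\cos R\cos\ell\leqslant\sin R\sin\ell\cos\alpha .
\end{align*}
Square both and add, using the identity
\[
(\cos\eta-\cos R\cos\ell)^2-(\cos\eta\cos\ell-\cos R)^2=(\sin^2R-\sin^2\eta)\sin^2\ell .
\]
This gives $\sin^2R-\sin^2\eta\leqslant\sin^2R\cos^2\alpha-\sin^2\eta\cos^2\theta$, that is,
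\begin{equation}\label{angle}
\sin R\sin\alpha\leqslant\sin\eta\sin\theta .
\end{equation}

We compare with a point $\bar p\in\capB$ at distance $\eta$ from $o$. For $\theta\in[0,\pi/2]$, consider the ray from $\bar p$ at angle $\theta$ to the direction pointing away from $o$. Let $\bar\ell(\theta)$ and $\bar\alpha(\theta)$ be its exit time and exit angle. By the spherical laws of cosines and sines, they give equality in \eqref{out} and \eqref{angle}. For $\ell,\theta\in[0,\pi/2]$, the right side of \eqref{out} is strictly decreasing in $\ell$ and nondecreasing in $\theta$. Hence $\ell\leqslant\bar\ell(\theta)$ and $\alpha\leqslant\bar\alpha(\theta)$, and both $\bar\ell$ and $\bar\alpha$ are nondecreasing, with values in $[0,\pi/2)$. So the function $\lambda=\sin\bar\ell/\cos\bar\alpha$ is nondecreasing, and \eqref{polar} yields
\[
L\leqslant\int_{S_p}\lambda(\theta(v))\dd v .
\]

The complement of $\Xi$ consists of arcs of length at most $\pi$. On each half of such an arc, $\theta(v)$ runs at unit speed over an initial segment of $[0,\pi/2]$, and on $\Xi$ it vanishes. Since $\lambda$ is nondecreasing, the mean of $\lambda(\theta(v))$ over $S_p$ is therefore at most the mean of $\lambda$ over $[0,\pi/2]$. Thus $L\leqslant4\int_0^{\pi/2}\lambda$.

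Finally, in the cap $J=\sin t$, so $\lambda$ is the speed of the exit point along $\partial\capB$. Hence $\int_0^{\pi/2}\lambda=\psi\sin R$, where $\psi$ is the angle at $o$ between the exit points for $\theta=0$ and $\theta=\pi/2$. The latter point forms with $o$ and $\bar p$ a triangle with a right angle at $\bar p$, so $\cos\psi=\tan\eta/\tan R=c\tan\eta$.
\end{proof}

\subsection{Controlling the Area}\label{sec:area}

The same polar coordinates bound the area from below.

\begin{prop}\label{area}
With $\mu=\eta/\sin R$, we have $|M|\geqslant(1-2\mu)L\tan(R/2)$.
\end{prop}

\begin{proof}
We may assume $\mu<1/2$. The geodesics with directions in $V$ are minimizing, so their interiors are disjoint. By the monotonicity of $J/\sin t$ and \eqref{polar},
\[
|M|\geqslant\int_V\int_0^{\ell}J\dd t\dd v\geqslant\int_V\frac{1-\cos\ell}{\sin\ell}\,J(\ell,v)\dd v=\int_V\tan(\ell/2)\cos\alpha\,|e'|\dd v .
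\]
By \eqref{angle}, $\cos\alpha\geqslant1-\sin\alpha\geqslant1-\mu$. Since $\ell\geqslant R-\eta$, convexity of the tangent gives
\[
\tan(\ell/2)\geqslant\tan(R/2)-\frac{\eta}{2\cos^2(R/2)}=(1-\mu)\tan(R/2).
\]
Now use $(1-\mu)^2\geqslant1-2\mu$ and $\int_V|e'|\geqslant L$.
\end{proof}

\subsection{Producing Maps into the Cap}

The two hinge comparisons allow us to lay $M$ out inside $\capB$, starting from any point.

\begin{lem}\label{maps}
For each $q\in M$ there is a map $F_q\colon M\to\capB$ such that, for all $x,y\in M$,
\begin{enumerate}[\upshape(i)]
\item $\ds(F_qx,F_qy)\geqslant d(x,y)$, with equality if $x=q$;
\item $\ds(o,F_qx)\leqslant h(x)$, with equality if $x=q$.
\end{enumerate}
Moreover, if $F_q$ maps a set $S$ into a set $T$, then $|S|\leqslant|T|$.
\end{lem}

\begin{proof}
Choose $\bar q\in\capB$ with $\ds(o,\bar q)=h(q)$. Identify $T_qM$ isometrically with $T_{\bar q}\Sph$ so that a foot direction at $q$ points away from $o$; if $h(q)=0$, any identification will do. For each $x$, choose a minimizing geodesic from $q$ to $x$, with initial vector $v$ and length $\ell<\pi$, and set $F_qx=\exp_{\bar q}(\ell v)$.

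Theorem \ref{top} gives (i). By the law of cosines, the right side of \eqref{H} equals $\cos\ds(o,F_qx)$. This gives (ii), and shows that $F_q$ takes values in $\capB$. The last assertion holds because $F_q^{-1}\colon F_q(S)\to S$ is a $1$-Lipschitz surjection.
\end{proof}

The maps $F_q$ need not be continuous, and this will not matter.

\subsection{Estimating the Gromov-Hausdorff Distance}\label{sec:GH}

Let $\Delta=|\capB|-|M|$, which is nonnegative by Lemma \ref{maps}.

\begin{prop}\label{GH}
$d_{GH}(M,\capB)\leqslant2\sqrt{\pi\Delta}$.
\end{prop}

\begin{proof}
Fix $s>\sqrt{\pi\Delta}$. For $z\in\capB$, put $D(z,t)=\{w\in\capB:\ds(z,w)<t\}$. We need two facts about these subsets of the cap.

\smallskip
(a) \emph{$|D(z,s)|>\Delta$ for every $z\in\capB$.} If $s>2R$, then $D(z,s)=\capB$. Otherwise $D(z,s)$ contains a round open disk of radius $s/2$, centered on the segment from $z$ to $o$. Its area is $4\pi\sin^2(s/4)\geqslant s^2/\pi$.

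\smallskip
(b) \emph{If $\ds(o,z)\leqslant\ds(o,z')$, then $|D(z',t)|\leqslant|D(z,t)|$.} Indeed, reflection in the perpendicular bisector of $z$ and $z'$ moves no point on the side of $z'$ farther from $o$. It therefore maps $D(z',t)\setminus D(z,t)$ into $D(z,t)\setminus D(z',t)$.

\smallskip
Let $F$ be any one of the maps of Lemma \ref{maps}. Its image meets every $D(z,s)$, since otherwise $|M|\leqslant|\capB|-|D(z,s)|<|M|$. We claim that
\begin{equation}\label{dist}
\ds(Fx,Fy)<d(x,y)+2s\qquad\text{for all }x,y\in M.
\end{equation}
Suppose this fails for some $x,y$. Put $t=d(x,y)+s$, and let $U\subset M$ be the open ball of radius $t$ about $x$. The sets $D(Fx,t)$ and $D(Fy,s)$ are disjoint. Since $F$ does not decrease distances, their preimages both lie in $U$. Hence
\[
|M\setminus U|\leqslant|\capB|-|D(Fx,t)|-|D(Fy,s)| .
\]
To measure $U$ we use the map $F_x$ based at $x$. By (i), it sends $U$ into $D(F_xx,t)$. By (ii), $\ds(o,Fx)\leqslant h(x)=\ds(o,F_xx)$. So (b) gives
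\[
|U|\leqslant|D(F_xx,t)|\leqslant|D(Fx,t)| .
\]
Adding the two estimates, we obtain $|D(Fy,s)|\leqslant\Delta$. This contradicts (a), and proves \eqref{dist}.

The relation $\{(x,z):\ds(Fx,z)<s\}$ is thus a correspondence between $M$ and $\capB$, and by (i) and \eqref{dist} its distortion is at most $4s$. The Gromov-Hausdorff distance is at most half the distortion of any correspondence \cite[Theorem 7.3.25]{BBI}. Therefore $d_{GH}(M,\capB)\leqslant2s$, and we let $s\searrow\sqrt{\pi\Delta}$.
\end{proof}

\subsection{Proof of the Main Theorem}

Since $L=2\pi(1-\varepsilon)\sin R$, Proposition \ref{inradius} says that $\frac{\pi}{2}(1-\varepsilon)\leqslant\arccos(c\tan\eta)$. Hence
\[
0\leqslant c\eta\leqslant\arcsin(c\tan\eta)\leqslant\frac{\pi\varepsilon}{2}.
\]
In particular $\varepsilon\geqslant0$, and $2\mu=2\eta/\sin R\leqslant\pi\varepsilon/\cos R$. As $L\tan(R/2)=(1-\varepsilon)|\capB|$, Proposition \ref{area} gives
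\[
\Delta\leqslant(2\mu+\varepsilon)|\capB|\leqslant2\pi(\pi+1)\,\frac{1-\cos R}{\cos R}\,\varepsilon\leqslant\frac{27\varepsilon}{c},
\]
where we used $1-\cos R\leqslant\sin R$. By Proposition \ref{GH},
\[
d_{GH}(M,\capB)\leqslant2\sqrt{27\pi\varepsilon/c}\leqslant19\sqrt{\varepsilon/c}.
\]
If $\varepsilon\leqslant c\delta^2/400$, this is at most $19\delta/20<\delta$. \qed

\end{document}
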